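\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GF}[1]{\mathbb{F}_{#1}}
\newcommand{\mH}{\mathbf{H}}
\newcommand{\gT}{\mathsf{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\vomega}{\boldsymbol{\omega}}
\newcommand{\vlambda}{\boldsymbol{\lambda}}
\newcommand{\vnu}{\boldsymbol{\nu}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\defeq}{\triangleq}

\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{PreDefinition}[Lemma]{Definition}
\newtheorem{PreExample}[Lemma]{Example}
\newenvironment{Definition}{\begin{PreDefinition}}%
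  {\hfill$\square$\end{PreDefinition}}
\newenvironment{Example}{\begin{PreExample}\upshape}%
  {\hfill$\square$\end{PreExample}}
\newenvironment{Proof}{\noindent\emph{Proof:}}{\hfill$\square$\medskip}

\begin{document}

\title{Three Cyclic Liftings Generate the Fundamental Polytope \\
       and Two Generate the Fundamental Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  This paper asks how much freedom a graph cover needs in order to produce all
  pseudo-codewords of a binary parity-check matrix. Vontobel and Koetter
  showed that the rational points of the fundamental polytope are exactly the
  pseudo-codewords of finite covers, where the edges may carry arbitrary
  permutations.

  We show that a cyclic cover followed by a cover of degree four already
  yields every rational point. So do three successive cyclic covers of degrees
  $L$, $3$, and $2$, where only $L$ depends on the point. For the fundamental
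  cone, which decides whether linear programming decoding succeeds, two cyclic
  covers of degrees $L$ and $3$ suffice.

  We also prove matching converses. Cyclic covers alone, and even all abelian
  covers together, can fail to approximate the fundamental cone. Among
  constructions that consist of an abelian cover of arbitrary degree followed
  by covers of bounded degree, neither the degrees above nor the number of
  cyclic stages can be lowered.
\end{abstract}


\section{Introduction}
\label{sec:intro}

The iterative decoders for Gallager's low-density parity-check (LDPC)
codes~\cite{Gallager} exchange messages along the edges of a Tanner
graph~\cite{Tanner, Wiberg}. A finite cover of this graph has the same local
structure, and so the codewords of the cover influence the decoder as well.
Averaging such a codeword over the copies of each bit gives a vector in
$[0,1]^n$, called a pseudo-codeword.

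Let $\cQ(\mH)$ be the set of pseudo-codewords that come from the finite covers
of the Tanner graph of a parity-check matrix $\mH$. The main theorem of
Vontobel and Koetter~\cite[Prop.~10]{VK} states that
\begin{align}
  \cQ(\mH) &= \cP(\mH) \cap \Q^n,
  \label{eq:VK}
\end{align}
where $\cP(\mH)$ is the fundamental polytope, and that this set contains all
vertices of $\cP(\mH)$. The same polytope is the feasible region of the linear
programming decoder of Feldman, Wainwright, and Karger~\cite{FWK}. Hence
graph-cover decoding (GCD), which searches through all finite covers, is
equivalent to linear programming decoding (LPD)~\cite[Prop.~22]{VK}.

Eq.~\eqref{eq:VK} has since been refined in several directions. Koetter, Li,
Vontobel, and Walker~\cite{KLVW} characterized the unscaled pseudo-codewords.
Axvig et al.~\cite{Axvig:et:al} found the least degree of a cover that
realizes a given vertex, and gave conditions under which a pseudo-codeword has
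a connected realization. For cycle codes, Axvig~\cite{Axvig} showed that all
vertices are half-integral. Flanagan et al.~\cite{FSBG} treated non-binary
codes, and Vontobel~\cite{Vontobel:counting} showed that the average number of
realizations is governed by the Bethe entropy. These results concern the
existence, size, connectivity, and number of realizations. To the best of our
knowledge, no earlier result restricts, for general $\mH$, the kind of
permutations that a realization uses.

In code design such restrictions are the rule. The most common covers are the
cyclic ones, which give quasi-cyclic codes. Their permutations commute, and
this is known to create codewords of small weight~\cite{MacKay:Davey, SV}.
Constructions with several lifting steps have been studied by Wang, Draper,
and Yedidia~\cite{WDY} and by Mitchell, Smarandache, and
Costello~\cite{MSC}.\footnote{The fundamental cone of a quasi-cyclic code has
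also been studied, see e.g.~\cite{KMMY}. There the structure is imposed on the
base graph. In the present paper the base graph is arbitrary and the structure
is imposed on its covers.} It is natural to ask whether \eqref{eq:VK} remains
true when only cyclic covers are allowed and, if not, what has to be added.

In this paper we show that cyclic covers are not enough, but that what is
missing has constant size, and we determine this size exactly. After one
cyclic cover, a further cover of degree four suffices for the fundamental
polytope, and a further cover of degree three suffices for the fundamental
cone. These numbers do not depend on the code or on the pseudo-codeword, and
neither can be lowered, even if one only asks for approximate realizations. If
all stages have to be cyclic, then the cone needs exactly two stages. The
polytope needs exactly three, provided that only the first stage may have
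unbounded degree.

The paper is organized as follows. Sec.~\ref{sec:example} shows the
obstruction and its remedy on a small matrix, and Sec.~\ref{sec:notation}
fixes the notation. Sec.~\ref{sec:towers} contains the strengthened form
of~\eqref{eq:VK}, and Sec.~\ref{sec:limits} contains the converses. The
consequences for decoding are drawn in Sec.~\ref{sec:decoding}, and
Sec.~\ref{sec:conclusions} lists what remains open. The longer proofs are
collected in the appendix.


\subsection{Motivating Example}
\label{sec:example}

Adding one row and one column to the matrix in~\cite[Sec.~1.1]{VK}, we obtain
\begin{align*}
  \mH &\defeq
  \begin{pmatrix}
    1 & 1 & 0 & 0 \\
    1 & 1 & 1 & 0 \\
    0 & 1 & 1 & 0 \\
    1 & 1 & 0 & 1
  \end{pmatrix}.
\end{align*}
Its fundamental polytope contains $\vomega \defeq (\frac12, \frac12, \frac12,
1)$.

A codeword in a cyclic cover of degree $L$ consists of four binary polynomials
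$x_1, \ldots, x_4$ modulo $z^L - 1$. By the first and third rows, $x_2$ and
$x_3$ are cyclic shifts of $x_1$. The second row then says that $f x_1 = 0$,
where $f$ is a sum of three monomials. By the fourth row $x_4$ is a multiple
of $x_1$, and so $f x_4 = 0$ as well. Three shifts of $x_4$ therefore sum to
zero, which forces at least a third of the entries of $x_4$ to vanish. No
cyclic cover comes close to $\vomega$.

Now index four copies of each node by $u \in \GF{4} = \{ 0, 1, \alpha,
\alpha^2 \}$, and let $\Tr(u) \defeq u + u^2 \in \GF{2}$. Give copy $u$ of
each of the first three bits the value $\Tr(u)$, and give all copies of the
last bit the value $1$. The identities
\begin{align*}
  \Tr(u) + \Tr(\alpha u) + \Tr(\alpha^2 u) &= 0, &
  \Tr(u) + \Tr(u + \alpha) + 1 &= 0
\end{align*}
tell us how to connect the second and fourth checks. The result is a codeword
whose pseudo-codeword is $\vomega$.

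We will see that this construction is all that cyclic covers lack. One cyclic
cover turns any rational pseudo-codeword into a half-integral one, and the
trace construction realizes every half-integral one. Note, however, that the
example does not exhibit a \emph{direction} that cyclic covers miss: the point
$\frac23 \vomega$ is obtained with $L = 6$, $x_1 = 1 + z^2$, $f = 1 + z^2 +
z^4$, and $x_4 = (1+z) x_1$. The converse for the cone will require a
different argument.


\subsection{Notation}
\label{sec:notation}

Throughout, $\mH$ is a binary matrix with $n$ columns, $\gT(\mH)$ is its
Tanner graph, and $\cI_j$ is the support of its $j$-th row. The Hamming weight
of a binary word $c$ is written $|c|$.

Let $\cE_d \subseteq [0,1]^d$ be the convex hull of the binary words of length
$d$ and even weight. Thus $\vp \in \cE_d$ if and only if $\vp$ is the mean of
a random even-weight word. It is known (see~\cite{FWK} or~\cite[Lemma~26]{VK})
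that $\vp \in [0,1]^d$ lies in $\cE_d$ if and only if
\begin{align}
  \sum_{i \in S} p_i + \sum_{i \notin S} (1 - p_i) &\leq d - 1
  \qquad \text{for all $S \subseteq \{ 1, \ldots, d \}$ of odd size.}
  \label{eq:parity}
\end{align}
For $d = 3$ these are the three triangle inequalities and $p_1 + p_2 + p_3
\leq 2$.

The fundamental polytope $\cP(\mH)$ consists of the $\vomega \in [0,1]^n$
whose restriction to $\cI_j$ lies in $\cE_{|\cI_j|}$ for every $j$. The
fundamental cone $\cK(\mH)$ is its conic hull. By~\cite[Lemma~26]{VK}, it
consists of the $\vomega \geq \mathbf{0}$ such that, within each $\cI_j$, no
entry exceeds the sum of the others.

The degree of a permutation group is the size of the finite set on which it
acts. We write $Z_L$ for the group of cyclic shifts of $\Z / L\Z$. We write
$A_4$ for the group of maps $u \mapsto a u + b$, $a \neq 0$, of $\GF{4}$; this
is the alternating group of degree four. A $2$-group is a group whose order is
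a power of two. A finite group $G$ is \emph{$2$-nilpotent} if it has a normal
subgroup $O$ of odd order such that $G/O$ is a $2$-group. All finite abelian
groups, all $2$-groups, and all permutation groups of degree at most three are
$2$-nilpotent.


\section{Towers of Graph Covers and the Fundamental Polytope}
\label{sec:towers}

We begin by naming the classes of covers that will be compared.

\begin{Definition}
  Let $G$ be a group of permutations of a finite set $\Theta$. A
  \emph{$G$-cover} of $\gT(\mH)$ is obtained by choosing $\pi_{j,i} \in G$ for
  every $j$ and every $i \in \cI_j$, and by joining the check node
  $(j,\theta)$ to the bit node $(i, \pi_{j,i}(\theta))$ for all $\theta \in
  \Theta$. The cover is called \emph{cyclic} if $G = Z_L$ for some $L$, and
  \emph{abelian} if $G$ is abelian. The bit nodes $(i,\theta)$, $\theta \in
  \Theta$, form the \emph{fiber} over $i$. The \emph{projection} of a real
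  vector indexed by the bit nodes of the cover is the vector of its averages
  over the fibers.
\end{Definition}

\begin{Definition}
  A \emph{$(G_1, \ldots, G_h)$-tower} over $\gT_0 \defeq \gT(\mH)$ is a
  sequence $\gT_1, \ldots, \gT_h$ in which $\gT_t$ is a $G_t$-cover of
  $\gT_{t-1}$. We let $\cQ(\mH; G_1, \ldots, G_h) \subseteq [0,1]^n$ be the
  set of projections to $\gT_0$ of all codewords of $\gT_h$, taken over all
  such towers.
\end{Definition}

As in~\cite{VK}, covers need not be connected. The top of a tower is a cover
of $\gT(\mH)$ whose degree is the product of the degrees of the stages. Every
edge of $\gT_{t-1}$ receives its own permutation, and so a tower of cyclic
covers is in general not an abelian cover. Indeed, $(G_1, G_2)$-towers are the
same as covers for the wreath product $G_2 \wr G_1$.

The key step is that one cyclic cover can reduce any denominator to any
prescribed $q \geq 2$.

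\begin{Lemma}
  \label{lem:round}
  Let $q \geq 2$ and $L \geq 1$ be integers, and let $\vomega \in \cP(\mH)$
  satisfy $q L \vomega \in \Z^n$. Then $\gT(\mH)$ has a $Z_L$-cover whose
  fundamental polytope contains the vector $\vnu$ given by
  \begin{align*}
    \nu_{i,\theta}
      &\defeq \frac1q \left\lfloor q \omega_i + \frac{\theta}{L} \right\rfloor,
      \qquad \theta = 0, \ldots, L-1.
  \end{align*}
  The projection of $\vnu$ is $\vomega$.
\end{Lemma}

\begin{Proof}
  See Sec.~\ref{sec:proof:round}.
\end{Proof}

The rounding rule is that of systematic sampling~\cite{Madow}. The point of
the lemma is that each check can shift the samples of its neighbors so that
all parity inequalities survive. By Sec.~\ref{sec:example}, this is false for
$q = 1$.

\begin{Example}
  Consider one check of degree three, and let $\vomega = (\frac13, \frac13,
  \frac12)$, $q = 2$, and $L = 3$. The first two fibers of $\vnu$ equal $(0,
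  \frac12, \frac12)$, and the third is constant. If the second fiber is
  shifted by one position, then the three copies of the check see $(0,
  \frac12, \frac12)$, $(\frac12, \frac12, \frac12)$, and $(\frac12, 0,
  \frac12)$. All three vectors lie in $\cE_3$.
\end{Example}

We can now state the main result of this paper.

\begin{Proposition}
  \label{prop:main}
  Let $\mH$ be any binary parity-check matrix and let $L \geq 1$.
  \begin{itemize}
    \item[(a)] If $\vomega \in \cP(\mH)$ and $2 L \vomega \in \Z^n$, then
      $\vomega \in \cQ(\mH; Z_L, A_4)$.
    \item[(b)] If $\vomega \in \cP(\mH)$ and $3 L \vomega \in \Z^n$, then
      $\vomega \in \cQ(\mH; Z_L, Z_3, Z_2)$.
    \item[(c)] If $\vomega \in \cK(\mH) \cap [0, \frac23]^n$ and $\frac32 L
      \vomega \in \Z^n$, then $\vomega \in \cQ(\mH; Z_L, Z_3)$.
  \end{itemize}
  Consequently,
  \begin{align}
    \cP(\mH) \cap \Q^n
      &= \bigcup_{L \geq 1} \cQ(\mH; Z_L, A_4)
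       = \bigcup_{L \geq 1} \cQ(\mH; Z_L, Z_3, Z_2),
    \label{eq:main}
  \end{align}
  and every rational vector in $\cK(\mH)$ has a positive multiple in
  $\cQ(\mH; Z_L, Z_3)$ for some $L$.
\end{Proposition}

\begin{Proof}
  See Sec.~\ref{sec:proof:main}.
\end{Proof}

The extra structure costs little in degree. If $N$ is the least common
denominator of $\vomega$, then every cover that realizes $\vomega$ has degree
at least $N$. Part~(a) gives degree $2N$ when $N$ is even and degree $4N$ when
$N$ is odd.


\section{Limitations of Abelian Graph Covers}
\label{sec:limits}

All our converses come from one family of matrices. It has a pseudo-codeword
whose entries double along a chain of bits.

\begin{Definition}
  \label{def:HR}
  Let $k \defeq 2^{16} - 1$. For $R \geq 1$ put $K \defeq R k + 1$. The matrix
  $\mH_R$ has the bits $X_0, \ldots, X_K$ and $X'_0, \ldots, X'_{K-1}$, and
  the checks
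  \begin{alignat}{2}
    X_i + X'_i &= 0 &\qquad& (0 \leq i < K), \label{eq:copy} \\
    X_i + X'_i + X_{i+1} &= 0 && (0 \leq i < K), \label{eq:up} \\
    X_i + X_j + X'_j &= 0 && (0 \leq i < j < K, \ j - i \leq k).
      \label{eq:down}
  \end{alignat}
  We write $\omega_i$ for the entry of a vector $\vomega$ at $X_i$, and we let
  $\vomega^*$ be the vector whose entries at $X_i$ and $X'_i$ equal $2^{i-K}$.
\end{Definition}

The row weights of $\mH_R$ are at most three, and the column weights are at
most $2k+3$, independently of $R$. On a check of degree three, $\vomega^*$ has
the form $(p, p, 2p)$ or $(p', p, p)$ with $p' < p \leq \frac12$. Hence
$\vomega^* \in \cP(\mH_R)$.

In the next two lemmas, $A$ is an abelian group of permutations of a finite
set $\Theta$, and a word is an element of $\GF{2}^{\Theta}$. The commutative
ring $\GF{2}[A]$ acts on words by $(g c)(\theta) \defeq c(g \theta)$ for $g
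\in A$. A sum of $t$ group elements multiplies the weight of a word by at most
$t$. The first lemma says that if a binomial undoes the action of $1+z$ on a
word, then $1+z$ and $1+z^2$ cannot both double its weight.

\begin{Lemma}
  \label{lem:overlap}
  Let $c$ be a word, let $m, y, z \in A$, and put $e \defeq |m c + (1+y)(1+z)
  c|$. Then
  \begin{align*}
    \min \big\{ |(1+z) c|, \ |(1+z^2) c| \big\}
      &\leq \frac{11}{6} |c| + \frac32 e.
  \end{align*}
\end{Lemma}

\begin{Proof}
  See Sec.~\ref{sec:proof:overlap}.
\end{Proof}

The second lemma shows that $k$ consecutive doubling steps lose a factor of
two in any abelian cover. It exploits the identity $(1+z)^2 = 1+z^2$, in the
spirit of the dilation arguments for tilings~\cite{Tijdeman}. The
checks~\eqref{eq:down} allow us to square any initial segment of the doubling
factors at the cost of a single binomial, and Lemma~\ref{lem:overlap} tells us
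where this segment should end.

\begin{Lemma}
  \label{lem:block}
  There is an absolute constant $C$ with the following property. Let $v_0,
  \ldots, v_k$ be words and let $s \geq 0$. Suppose that there are $m_i, z_i,
  m_{ij}, y_{ij} \in A$ such that
  \begin{alignat*}{2}
    |v_{i+1} + m_i (1 + z_i) v_i| &\leq s &\qquad& (0 \leq i < k), \\
    |v_i + m_{ij} (1 + y_{ij}) v_j| &\leq s && (0 \leq i < j \leq k).
  \end{alignat*}
  Then $|v_k| \leq 2^{k-1} |v_0| + C s$.
\end{Lemma}

\begin{Proof}
  See Sec.~\ref{sec:proof:block}.
\end{Proof}

The error term $Cs$ lets us carry this loss through a second stage.

\begin{Proposition}
  \label{prop:converse}
  For every integer $D \geq 1$ and every $\varepsilon > 0$ there is an $R$
  such that the following holds. Let $A$ be an abelian permutation group of
  any degree, let $G$ be a permutation group of degree at most $D$, and let
  $\vomega \in \cQ(\mH_R; A, G)$.
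  \begin{itemize}
    \item[(a)] If $G$ is a $2$-group, then $\omega_K \leq \varepsilon \, 2^K
      \omega_0$.
    \item[(b)] If $G$ is $2$-nilpotent, then $1 - D (1 - \omega_K) \leq
      \varepsilon \, 2^K \omega_0$.
  \end{itemize}
\end{Proposition}

\begin{Proof}
  See Sec.~\ref{sec:proof:converse}.
\end{Proof}

Call a permutation group $G$ \emph{polytope-complete} if, for every $\mH$, the
closed convex hull of $\bigcup_A \cQ(\mH; A, G)$ equals $\cP(\mH)$. Here the
union is over all abelian permutation groups. Call $G$ \emph{cone-complete} if
the closed conic hull of this union always equals $\cK(\mH)$. Via wreath
products, these notions also apply to sequences of groups.

\begin{Corollary}
  \label{cor:optimal}
  Prop.~\ref{prop:main} is optimal in the following respects.
  \begin{itemize}
    \item[(a)] The least degree of a cone-complete group is three. In
      particular, abelian covers alone do not generate the fundamental cone in
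      general, even after taking the closure.
    \item[(b)] The least degree of a polytope-complete group is four.
    \item[(c)] No cyclic group is polytope-complete. Among the sequences of
      groups $Z_{\ell}$, $\ell \geq 2$, whose degrees have product at most
      six, only $(Z_3, Z_2)$ is polytope-complete.
    \item[(d)] For no $\gamma > \frac23$ do the $(Z_L, Z_3)$-towers realize
      all rational points of $\cP(\mH) \cap [0,\gamma]^n$ for every $\mH$.
  \end{itemize}
\end{Corollary}

\begin{Proof}
  The positive statements follow from Prop.~\ref{prop:main}. Since $\omega^*_K
  = 2^K \omega^*_0 = 1$, the point $\vomega^*$ violates both inequalities of
  Prop.~\ref{prop:converse} when $\varepsilon < 1$. The first inequality
  passes to closed conic hulls and the second to closed convex hulls. So no
  $2$-group is cone-complete, and no $2$-nilpotent group is polytope-complete.
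  This gives~(a) and~(b). It also gives~(c), because cyclic groups are
  $2$-nilpotent, and so are the groups $Z_2 \wr Z_2$ and $Z_3 \wr Z_2$ of the
  sequences $(Z_2, Z_2)$ and $(Z_2, Z_3)$. For~(d) we may assume that $\gamma
  \leq 1$ is rational. Then $\gamma \vomega^*$ violates
  Prop.~\ref{prop:converse}(b) with $D = 3$ and $\varepsilon < 3\gamma - 2$.
\end{Proof}

The code defined by $\mH_R$ is trivial, but this is immaterial.
Prop.~\ref{prop:converse} remains true when $\mH_R$ is one diagonal block of a
larger matrix, whose code can have rate arbitrarily close to one.


\section{Graph-Cover Decoding with Restricted Covers}
\label{sec:decoding}

Let $\vlambda \in \R^n$ be the vector of log-likelihood ratios. LPD minimizes
$\langle \vomega, \vlambda \rangle$ over $\cP(\mH)$. GCD assigns to a codeword
of a cover the cost $\langle \vomega, \vlambda \rangle$, where $\vomega$ is
its projection, and minimizes over all codewords of all finite
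covers~\cite[Sec.~4]{VK}. Our results say how far this search can be narrowed.

\begin{Corollary}
  \label{cor:decoding}
  \mbox{}
  \begin{itemize}
    \item[(a)] For all $\mH$ and $\vlambda$, GCD restricted to $(Z_L,
      A_4)$-towers attains the optimal value of LPD, and it attains every
      optimal vertex. The same holds for $(Z_L, Z_3, Z_2)$-towers.
    \item[(b)] For all $\mH$ and $\vlambda$, the zero codeword is the unique
      optimum of LPD if and only if every non-zero codeword of every $(Z_L,
      Z_3)$-tower has positive cost.
    \item[(c)] There are $\mH$ and $\vlambda$ such that every non-zero
      codeword of every abelian cover, and of every double cover of an abelian
      cover, has positive cost, although the zero codeword is not an optimum
      of LPD.
  \end{itemize}
\end{Corollary}

\begin{Proof}
  The vertices of $\cP(\mH)$ are rational, and so~(a) follows
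  from~\eqref{eq:main}. The zero codeword is the unique optimum if and only if
  all non-zero vertices $\vomega$ have positive cost. Applying
  Prop.~\ref{prop:main}(c) to $\frac23 \vomega$ gives~(b).

  For~(c), take $\mH_R$ from Prop.~\ref{prop:converse} with $D = 2$ and
  $\varepsilon = \frac12$. Define $\vlambda$ by $\langle \vomega, \vlambda
  \rangle = 2^{K-1} \omega_0 - \omega_K + \frac16 \langle \vomega, \mathbf{1}
  \rangle$. By Prop.~\ref{prop:converse}(a), all codewords in question have
  positive cost. On the other hand, $\langle \vomega^*, \mathbf{1} \rangle <
  3$, and so $\langle \vomega^*, \vlambda \rangle < 0$.
\end{Proof}


\section{Conclusions}
\label{sec:conclusions}

We have seen that the graph-cover description of the fundamental polytope
needs only one cover of unbounded degree, and that this cover can be taken to
be cyclic. The remaining work is done by a cover of degree four, or of degree
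three if one is interested in the fundamental cone, and both numbers are best
possible.

Two questions are left open. First, our converse for the polytope assumes that
the second stage has bounded degree. We do not know whether two cyclic covers,
both of unbounded degree, generate the whole polytope. (For the cone the
number of stages is settled without this assumption: two suffice and one does
not.) Secondly, the matrices $\mH_R$ are very large, and we have not tried to
optimize the constant $k$. It would be interesting to find a small
parity-check matrix whose fundamental cone is not generated by cyclic covers.


\appendix

\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:round}}
\label{sec:proof:round}

Let $\Lambda \defeq \frac1L \Z$. For $x \in \Lambda \cap [0,q]$ and $t \in
\Lambda$, let
\begin{align*}
  r_x(t) &\defeq \lfloor t + x \rfloor - \lfloor t \rfloor
\end{align*}
be the number of integers in the interval $(t, t+x]$. The function $r_x$ has
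period one and satisfies
\begin{align}
  0 \leq r_x(t) \leq q, \qquad
  r_x(t) < x + 1, \qquad
  q - r_x(t) = r_{q-x}(t+x).
  \label{eq:r}
\end{align}
We have $q \nu_{i,\theta} = r_{q \omega_i}(\theta / L)$. Since
$\sum_{\theta=0}^{L-1} \lfloor x + \theta/L \rfloor = L x$ for $x \in
\Lambda$, the projection of $\vnu$ is $\vomega$.

Call $\vx \in \Lambda^d \cap q \cE_d$ \emph{roundable} if there are shifts
$\phi_1, \ldots, \phi_d \in \Lambda$ such that
\begin{align*}
  \big( r_{x_1}(t + \phi_1), \ldots, r_{x_d}(t + \phi_d) \big) &\in q \cE_d
  \qquad \text{for all $t \in \Lambda$.}
\end{align*}
We will show that every $\vx \in \Lambda^d \cap q \cE_d$ is roundable. The
lemma follows by applying this, for each check $j$, to the restriction of $q
\vomega$ to $\cI_j$, and by setting $\pi_{j,i}(\theta) \defeq \theta + L
\phi_i \bmod L$.

\medskip\noindent\emph{The case $d \leq 2$.} We have $\cE_1 = \{ 0 \}$ and
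$\cE_2 = \{ (p,p) : 0 \leq p \leq 1 \}$, and so zero shifts will do.

\medskip\noindent\emph{The case $d = 3$.} Replacing $x_i$ by $q - x_i$ in two
coordinates maps $q \cE_3$ onto itself. By the last identity in~\eqref{eq:r},
it also preserves roundability. These maps permute the four vertices of $q
\cE_3$ transitively. Write
\begin{align*}
  \vx / q &= \mu_0 (0,0,0) + \mu_1 (0,1,1) + \mu_2 (1,0,1) + \mu_3 (1,1,0)
\end{align*}
as a convex combination. We may then assume that $\mu_0$ is the largest
coefficient. It follows that $(x_1 + x_2)/q = 1 - \mu_0 + \mu_3 \leq 1$ and,
in the same way,
\begin{align}
  x_i + x_{i'} &\leq q \qquad \text{for all $i \neq i'$.}
  \label{eq:pairs}
\end{align}
Order the coordinates so that $x_3$ is the largest. Let $\rho_1$, $\rho_2$,
and $\rho_3$ be the numbers of integers in
\begin{align*}
  I_1 \defeq (t, t + x_1], \qquad
  I_2 \defeq (t + x_3 - x_2, t + x_3], \qquad
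  I_3 \defeq (t, t + x_3].
\end{align*}
This corresponds to the shifts $(0, x_3 - x_2, 0)$. Because $x_1, x_2 \leq x_3
\leq x_1 + x_2$, we have $I_1 \cup I_2 = I_3$. Hence $\rho_1, \rho_2 \leq
\rho_3 \leq \rho_1 + \rho_2$, which gives the three triangle inequalities.

It remains to show that $\rho_1 + \rho_2 + \rho_3 \leq 2q$. If $\rho_1 +
\rho_2 \leq q$, this follows from $\rho_3 \leq \rho_1 + \rho_2$. Otherwise
\eqref{eq:r} and~\eqref{eq:pairs} give $\rho_1 + \rho_2 = q + 1$. As $q \geq
2$, one of $\rho_1$ and $\rho_2$ is at least two, and so $x_1 > 1$ or $x_2 >
1$. By~\eqref{eq:pairs} we get $x_3 < q - 1$. Therefore $\rho_3 \leq q - 1$,
as required.

\medskip\noindent\emph{The case $d \geq 4$.} We use induction and the
well-known splitting of a check into smaller checks (see e.g.~\cite{YWF}). A
real vector $\vx$ lies in $q \cE_d$ if and only if there is a $y$ with
\begin{align}
  (x_1, x_2, y) \in q \cE_3
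  \qquad \text{and} \qquad
  (y, x_3, \ldots, x_d) \in q \cE_{d-1}.
  \label{eq:split}
\end{align}
Indeed, given a random even-weight word with mean $\vx/q$, let $y/q$ be the
mean of the modulo-$2$ sum of its first two bits. Conversely, the two random
words behind~\eqref{eq:split} can be coupled so that their bits of mean $y/q$
agree. Deleting these two bits leaves an even-weight word with mean $\vx / q$.

Now let $\vx \in \Lambda^d \cap q \cE_d$. By~\eqref{eq:parity}, the values $y$
that satisfy~\eqref{eq:split} form a non-empty compact interval, and this
interval is defined by inequalities of the form $\pm y \leq \xi$ with $\xi \in
\Lambda$. We may therefore take $y \in \Lambda$. Both vectors
in~\eqref{eq:split} are roundable by induction. Adding a common element of
$\Lambda$ to all shifts of the first vector, we can arrange that $y$ receives
the same shift in both. For every $t$, the two rounded vectors then have the
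form~\eqref{eq:split}. Hence $\vx$ is roundable. \hfill$\square$


\subsection{Proof of Proposition~\ref{prop:main}}
\label{sec:proof:main}

Suppose that a check sees the vector $\vp \in \cE_d$. Let $h$ be the number of
non-integral entries of $\vp$, and let $\sigma \in \GF{2}$ be the parity of
the number of entries that equal one. Write $\vp$ as the mean of a random
even-weight word. Its bits at the integral positions are constant, and so its
other $h$ bits sum to $\sigma$ modulo two. This shows the following.
\begin{itemize}
  \item If $h = 0$, then $\sigma = 0$.
  \item The case $h = 1$ does not occur.
  \item If $h = 2$, then the two non-integral entries are equal when $\sigma =
    0$, and they sum to one when $\sigma = 1$.
\end{itemize}
In the constructions below, a bit with value $0$ or $1$ is always lifted to a
constant fiber, and its edges carry the identity permutation.

\medskip\noindent\emph{Part (a).} Lemma~\ref{lem:round} with $q = 2$ gives a
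$Z_L$-cover $\gT_1$ and a point $\vnu$ of its fundamental polytope with
entries in $\{ 0, \frac12, 1 \}$. Lift each bit of value $\frac12$ to the word
$u \mapsto \Tr(u)$ on $\GF{4}$, which has mean $\frac12$.

A check of $\gT_1$ with $h = 0$ is satisfied in all its copies. At a check
with $h \geq 2$, choose non-zero $a_1, \ldots, a_h \in \GF{4}$ with sum zero.
For this one can use pairs $(1,1)$ and, if $h$ is odd, one triple $(1, \alpha,
\alpha^2)$. Choose $b_1$ with $\Tr(b_1) = \sigma$, and let $b_2 = \cdots = b_h
= 0$. Put the permutation $u \mapsto a_i u + b_i$ on the edge to the $i$-th
non-integral neighbor. Copy $u$ of the check then sees the sum
\begin{align*}
  \sigma + \sum_{i=1}^{h} \Tr(a_i u + b_i) &= \sigma + \Tr(b_1) = 0.
\end{align*}
We have found a codeword of an $A_4$-cover of $\gT_1$ that projects to $\vnu$,
and hence to $\vomega$.

\medskip\noindent\emph{Part (b).} Lemma~\ref{lem:round} with $q = 3$ gives
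$\gT_1$ and a point $\vnu$ with entries in $\{ 0, \frac13, \frac23, 1 \}$. We
construct a $Z_3$-cover $\gT_2$ of $\gT_1$. Lift the value $\frac13$ to the
fiber $(0, \frac12, \frac12)$ and the value $\frac23$ to the fiber $(1,
\frac12, \frac12)$; this preserves the means. By choosing the shift on an
edge, we can present the integral entry of such a fiber to any one of the
three copies of the adjacent check. At a check of $\gT_1$ with $h \geq 2$, we
proceed as follows.
\begin{itemize}
  \item If $h = 2$, present both integral entries to the same copy. They are
    equal when $\sigma = 0$ and different when $\sigma = 1$, and so this copy
    sees a binary word of even weight. Each of the other copies sees two
    entries $\frac12$.
  \item If $h \geq 3$ is odd, present $h-2$, $1$, and $1$ of the integral
    entries to the three copies. These see $2$, $h-1$, and $h-1$ entries
    $\frac12$.
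  \item If $h \geq 4$ is even, present $h-2$, $2$, and $0$ of the integral
    entries to the three copies. These see $2$, $h-2$, and $h$ entries
    $\frac12$.
\end{itemize}
Thus every check of $\gT_2$ sees either a binary word of even weight or a
positive even number of entries $\frac12$.

Finally, lift each value $\frac12$ to the word $u \mapsto u$ on $\Z / 2\Z$. At
a check with a positive even number of such neighbors, the terms $u$ cancel.
If the number of neighbors of value one is odd, we put the shift $u \mapsto u
+ 1$ on exactly one of the edges to the non-integral neighbors. All other
edges carry the identity. This gives a codeword of a $Z_2$-cover of $\gT_2$
that projects to $\vomega$.

\medskip\noindent\emph{Part (c).} The vector $\vp \defeq \frac32 L \vomega$
lies in $\cK(\mH)$ and has entries in $\{ 0, \ldots, L \}$. Mark the bit node
$(i,\theta)$ if $0 \leq \theta < p_i$. At a check $j$, let $i^* \in \cI_j$
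maximize $p_i$. The marked intervals of the other neighbors have length at
most $p_{i^*}$ each, and total length at least $p_{i^*}$. Lay them end to end
starting from $0$, and move back every interval that extends beyond $p_{i^*}$
so that it ends there. The translated intervals lie in $[0, p_{i^*})$ and
cover it. These translations define a $Z_L$-cover in which no check has
exactly one marked neighbor.

Lift every marked bit to $(0,1,1)$ and every other bit to $(0,0,0)$. At each
check, split the marked neighbors into pairs and at most one triple. Use equal
shifts on a pair and the three different shifts on a triple. In both cases the
shifted words sum to zero. We obtain a codeword of a $(Z_L, Z_3)$-tower whose
projection is $2 \vp / (3L) = \vomega$.

\medskip
Every rational $\vomega$ satisfies the integrality conditions for some $L$.
Moreover, all sets on the right-hand side of~\eqref{eq:main} are contained in
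$\cQ(\mH) = \cP(\mH) \cap \Q^n$. This proves~\eqref{eq:main}. The last
statement follows from part~(c) after scaling. \hfill$\square$


\subsection{Proof of Lemma~\ref{lem:overlap}}
\label{sec:proof:overlap}

For a word $w$ and $r \in \{ 1, 2 \}$, let $N_r(w)$ be the number of $\theta$
with $w(\theta) = w(z^r \theta) = 1$, and put $N(w) \defeq N_1(w) + N_2(w)$.
Then
\begin{align}
  |(1 + z^r) w| &= 2 |w| - 2 N_r(w).
  \label{eq:N}
\end{align}
Since $A$ is abelian, $N(g w) = N(w)$ for all $g \in A$. Changing one bit of
$w$ changes $N(w)$ by at most four.

Let $a \defeq (1+y) c$ and $b \defeq (1+z) a$, so that $|b + m c| = e$. Call
$\theta$ a \emph{rise} if $a(\theta) = 0$ and $a(z \theta) = 1$. Along each
cycle of $z$, the word $a$ changes from $0$ to $1$ as often as from $1$ to
$0$. Hence there are exactly $|b|/2$ rises. Every rise $\theta$ has $b(\theta)
= 1$ and falls into one of three cases.
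\begin{itemize}
  \item If $a(z^2 \theta) = 0$, then $b(z \theta) = 1$, and $\theta$ is
    counted by $N_1(b)$.
  \item If $a(z^2 \theta) = 1$ and $a(z^3 \theta) = 0$, then $b(z^2 \theta) =
    1$, and $\theta$ is counted by $N_2(b)$.
  \item Otherwise $a(z^{r} \theta) = 1$ for $r = 1, 2, 3$. As $a = c + y c$,
    one of the words $c$ and $y c$ equals one at $z^r \theta$ for two of these
    three values of $r$. Hence $z \theta$ or $z^2 \theta$ is counted by $N(c)$
    or by $N(y c)$.
\end{itemize}
In the third case different rises lead to different points, because $\theta$
and $z \theta$ cannot both be rises. It follows that
\begin{align*}
  |c| - e \leq |b| \leq 2 \big( N(b) + N(c) + N(y c) \big)
    \leq 6 N(c) + 8 e.
\end{align*}
Therefore $N_r(c) \geq (|c| - 9e)/12$ for some $r \in \{ 1, 2 \}$. Inserting
this into~\eqref{eq:N} proves the lemma. \hfill$\square$


\subsection{Proof of Lemma~\ref{lem:block}}
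\label{sec:proof:block}

In this proof, $O(s)$ denotes a quantity that is at most $s$ times a constant
depending only on the fixed number $k$. We write $c \approx c'$ if $|c + c'| =
O(s)$. This relation is preserved when both sides are multiplied by a sum of
at most $2^k$ group elements. We will use such steps, and transitivity, a
bounded number of times.

Replacing $v_i$ by $(m_0 \cdots m_{i-1})^{-1} v_i$ and adjusting the $m_{ij}$,
we may assume that all $m_i$ equal $1$. Put $v \defeq v_0$ and $t_i \defeq 1 +
z_i$. Put $g_0 \defeq 1$, and $g_j \defeq m_{0j} (1 + y_{0j})$ for $j \geq 1$.
The hypotheses give, for $0 \leq j \leq k$,
\begin{align}
  v_j \approx t_0 \cdots t_{j-1} v
  \qquad \text{and} \qquad
  v \approx g_j v_j \approx g_j t_0 \cdots t_{j-1} v.
  \label{eq:inverse}
\end{align}
For $\ell < k$ they also give $v_\ell \approx m_{\ell,\ell+1} (1 +
y_{\ell,\ell+1}) t_\ell v_\ell$. Multiplying by $g_\ell$ and using
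commutativity, we obtain
\begin{align}
  v &\approx m_{\ell,\ell+1} (1 + y_{\ell,\ell+1}) \, t_\ell \, v.
  \label{eq:unit}
\end{align}

For $0 \leq i \leq j \leq k$, define
\begin{align*}
  w_{i,j} \defeq (t_0^2 \cdots t_{i-1}^2) (t_j \cdots t_{k-1}) \, v
  \qquad \text{and} \qquad
  F(i,j) \defeq \frac{|w_{i,j}|}{2^{i + k - j}}.
\end{align*}
Note that $F(0,k) = |v|$. Note also that $t_\ell^2 = 1 + z_\ell^2$, so that
each of $t_\ell$ and $t_\ell^2$ at most doubles the weight of a word.

Let $i \leq \ell < j$. The word $w_{\ell+1,j}$ is obtained from $t_\ell^2
w_{i,j}$ by applying $\ell - i$ further binomials. The word $w_{i,\ell}$ is
obtained from $t_\ell w_{i,j}$ by applying $j - 1 - \ell$ further binomials.
Hence
\begin{align*}
  F(\ell+1, j) \leq \frac{|t_\ell^2 w_{i,j}|}{2 \cdot 2^{i+k-j}}
  \qquad \text{and} \qquad
  F(i, \ell) \leq \frac{|t_\ell w_{i,j}|}{2 \cdot 2^{i+k-j}}.
\end{align*}
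By commutativity, \eqref{eq:unit} also holds with $w_{i,j}$ in place of $v$.
We can therefore apply Lemma~\ref{lem:overlap} with $c = w_{i,j}$, $z =
z_\ell$, and $e = O(s)$. This yields
\begin{align}
  \min \big\{ F(\ell+1, j), \ F(i, \ell) \big\}
    &\leq \frac{11}{12} F(i,j) + O(s).
  \label{eq:bisect}
\end{align}

We now bisect. If $j - i = 2^r - 1$ with $r \geq 1$, take $\ell \defeq i +
2^{r-1} - 1$. Both pairs on the left-hand side of~\eqref{eq:bisect} then have
difference $2^{r-1} - 1$, and we pass to a pair that attains the minimum.
Starting from $(0,k)$, after $16$ steps we arrive at a pair $(i,i)$ with
\begin{align*}
  F(i,i) &\leq \left( \frac{11}{12} \right)^{16} |v| + O(s)
          \leq \frac14 |v| + O(s).
\end{align*}
Finally, \eqref{eq:inverse} shows that
\begin{align*}
  g_i w_{i,i}
    &= (t_0 \cdots t_{k-1}) \, (g_i t_0 \cdots t_{i-1}) \, v
     \approx t_0 \cdots t_{k-1} v
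     \approx v_k.
\end{align*}
Since $g_i$ has at most two terms, we conclude that
\begin{align*}
  |v_k| &\leq 2 \cdot 2^k F(i,i) + O(s) \leq 2^{k-1} |v_0| + O(s),
\end{align*}
which is the claim. \hfill$\square$


\subsection{Proof of Proposition~\ref{prop:converse}}
\label{sec:proof:converse}

Let $C$ be the constant of Lemma~\ref{lem:block}, put $C' \defeq 2 + 12 C$,
and choose $R$ so large that
\begin{align}
  D \, (1 + C' R)^D \, 2^{-R} &\leq \varepsilon.
  \label{eq:choice}
\end{align}
Let $A$ act on $\Theta$ and let $G$ act on $\Omega$, where $|\Omega| \leq D$.
A codeword of an $(A,G)$-tower assigns to each bit node of the $A$-cover a
vector in $\GF{2}^{\Omega}$, which we call its \emph{fiber word}. At every
check of the $A$-cover, the fiber words of the neighbors sum to zero after
each has been permuted by some element of $G$. Let $u(i)$ be the number of
copies of $X_i$ in the $A$-cover whose fiber word is non-zero. We first show
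that
\begin{align}
  u(K) &\leq \frac{\varepsilon}{D} \, 2^K u(0)
  \qquad \text{if $G$ is a $2$-group.}
  \label{eq:support}
\end{align}

A $2$-group that acts linearly on a finite non-zero vector space over $\GF{2}$
fixes a non-zero vector. Applying this to successive quotients, we obtain
$G$-invariant subspaces
\begin{align*}
  \GF{2}^{\Omega} = V_0 \supset V_1 \supset \cdots \supset V_{|\Omega|}
    = \{ 0 \},
\end{align*}
each of codimension one in the preceding one. For $p \geq 1$, choose a linear
form $f_p$ on $V_0$ such that $V_p = V_{p-1} \cap \ker f_p$. On $V_{p-1}$,
this form is the indicator function of $V_{p-1} \setminus V_p$, and so it is
$G$-invariant there.

Let $u_p(i)$ be the number of copies of $X_i$ whose fiber word is not in
$V_p$. Thus $0 = u_0 \leq u_1 \leq \cdots \leq u_{|\Omega|} = u$. If all but
one of the fiber words at a check lie in $V_p$, then so does the last one.
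By~\eqref{eq:copy}, the corresponding count for $X'_i$ is therefore also
$u_p(i)$. By~\eqref{eq:up},
\begin{align}
  u_p(i+1) &\leq 2 u_p(i).
  \label{eq:double}
\end{align}

Fix $p \geq 1$ and $0 \leq r < R$, and consider the bits $X_i$ and $X'_i$ with
$r k \leq i \leq (r+1) k$. Applying $f_p$ to their fiber words gives words
$v_i, v'_i \in \GF{2}^{\Theta}$. They satisfy
\begin{align}
  |v_i| &\leq u_p(i) \leq |v_i| + u_{p-1}(i).
  \label{eq:layer}
\end{align}
A check of the $A$-cover among these bits is satisfied by these words whenever
all its fiber words lie in $V_{p-1}$. By~\eqref{eq:double}, each check of
$\mH_R$ among these bits is therefore violated in at most $3 \cdot 2^k
u_{p-1}(r k)$ of its copies. Use~\eqref{eq:copy} to eliminate the words $v'_i$
from~\eqref{eq:up} and~\eqref{eq:down}. We find that $v_{rk}, \ldots,
v_{(r+1)k}$ satisfy the hypotheses of Lemma~\ref{lem:block} with $s = 6 \cdot
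2^k u_{p-1}(r k)$. Together with~\eqref{eq:double} and~\eqref{eq:layer}, the
lemma gives
\begin{align*}
  u_p\big( (r+1) k \big)
    &\leq 2^{k-1} u_p(r k) + (6 C + 1) \, 2^k u_{p-1}(r k).
\end{align*}
In terms of $U_p(r) \defeq 2^{-(k-1) r} u_p(r k)$, this reads
\begin{align*}
  U_p(r+1) &\leq U_p(r) + C' \, U_{p-1}(r).
\end{align*}
We have $U_0(r) = 0$ and $U_p(0) \leq u(0)$. Induction on $p$ now shows that,
for $0 \leq r \leq R$,
\begin{align*}
  U_p(r) &\leq u(0) + C' r (1 + C' r)^{p-1} u(0) \leq (1 + C' r)^p \, u(0).
\end{align*}
Since $K = R k + 1$, it follows that $u(K) \leq 2 u(R k) \leq 2^{K - R} (1 +
C' R)^D u(0)$. By~\eqref{eq:choice}, this proves~\eqref{eq:support}.

\medskip\noindent\emph{Part (a).} A non-zero fiber word has mean between $1/D$
and $1$. Hence $\omega_K \leq u(K) / |\Theta|$ and $u(0) / |\Theta| \leq D
\omega_0$, and the claim follows from~\eqref{eq:support}.

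\medskip\noindent\emph{Part (b).} Let $O$ be a normal subgroup of $G$ of odd
order such that $G/O$ is a $2$-group. The orbits of $O$ on $\Omega$ have odd
size. The group $G$ permutes these orbits, and the resulting permutation group
$\overline{G}$ is a $2$-group of degree at most $D$.

Replace every fiber word by the vector of its modulo-$2$ sums over the orbits.
This map is linear and commutes with the action of $G$, and so it produces a
codeword of an $(A, \overline{G})$-tower. Let $u(i)$ now refer to this new
codeword. A zero fiber word is mapped to zero, and so $u(0) / |\Theta| \leq D
\omega_0$. An all-ones fiber word is mapped to an all-ones word, because the
orbits have odd size. Among the original fiber words over $X_K$, the fraction
that contain a zero is at most $D (1 - \omega_K)$. Hence $u(K) / |\Theta| \geq
1 - D (1 - \omega_K)$, and the claim follows from~\eqref{eq:support}.
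\hfill$\square$


\end{document}
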